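\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\bra}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Dirac dispersion on a cosmic string]{A short proof of the dispersive
estimates for the Dirac equation in a cosmic string spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the dispersive estimates of D'Ancona, Yin and Zhang
for the massless Dirac equation on a cosmic string background. We show that
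the angular series of the frequency localized propagator converges absolutely,
with the Euclidean decay rate, by comparing it with a geometric series.
The proof uses no splitting into geometric and diffracted waves, no stationary
phase and no heat kernel bounds, and it applies to every self-adjoint
extension. We then deduce the Strichartz estimates without square function
inequalities.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A straight \emph{cosmic string} does not curve spacetime away from its axis,
but it reduces the total angle around the axis \cite{VS}. Each transverse plane
becomes a flat cone
\[
 X=(0,\infty)\times\mathbb{S}^1_\sigma,\qquad
 \mathbb{S}^1_\sigma=\R/2\pi\sigma\Z,\qquad 0<\sigma\le1,
\]
with metric $dr^2+r^2d\theta^2$ and measure $r\,dr\,d\theta$.
Dispersive estimates for the massless Dirac flow on $X$ are the main result of
D'Ancona, Yin and Zhang \cite[Theorem 1.1]{DYZ}. The purpose of this paper is
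to give a simpler, self-contained proof of that theorem and of its
consequences.

\subsection{The Dirac operator on the cone}

In the polar frame used in \cite{DYZ}, the Hamiltonian acts on
$C_c^\infty(X)^2$ as
\[
 \D_\sigma=S\Big(\partial_r+\frac1{2r}\Big)+\frac ir\,T\partial_\theta,
 \qquad
 S=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad
 T=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
Expanding $f=\sum_{k\in\Z}e^{-ik\theta/\sigma}f_k(r)$ turns it into the family
of radial operators
\[
 d_k=S\Big(\partial_r+\frac1{2r}\Big)+\frac k{\sigma r}\,T
 \qquad\text{on }L^2(r\,dr)^2 .
\]
For $k\ne0$ these are essentially self-adjoint on test functions
(Proposition \ref{prop:k}). For $k=0$ a boundary condition is required. Given
$\gamma\in[0,2\pi)$, put $e_\gamma=(\cos\gamma,\sin\gamma)^T$ and
$e_\gamma^\perp=Se_\gamma$, and let $d_0^\gamma$ be $d_0$ on the domain
\[
 Y^\gamma=\big\{h:\ r^{1/2}h\in H^1(0,\infty)^2,\ \
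 (r^{1/2}h)(0)\in\C e_\gamma\big\}.
\]
Since $r^{1/2}K_{1/2}(r)=\sqrt{\pi/2}\,e^{-r}$, this is the domain
$D(\overline d_0)\oplus\C K_{1/2}e_\gamma$ of \cite{DYZ}. The operator we
study is
\[
 \D=\D_{\sigma,\gamma}=d_0^\gamma\oplus\bigoplus_{k\ne0}\overline d_k .
\]

\subsection{Results}

We use the following notation.
\begin{itemize}
\item $P_0$ is the projection on the mode $k=0$, and $P_\perp=I-P_0$.
Lebesgue norms of spinors are written without the exponent $2$, and
$\bra x=(1+x^2)^{1/2}$.
\item $\varphi,\tilde\varphi\in C_c^\infty((0,\infty))$ are fixed, with
$\varphi\tilde\varphi=\varphi$. We write
$\varphi_j(\lambda)=\varphi(2^{-j}\lambda)$, and similarly for
$\tilde\varphi_j$.
\item For a function $\omega(r)\ge0$, the matrix $[\omega]$ multiplies
$e_\gamma$ by $\omega$ and fixes $e_\gamma^\perp$. Thus
$[\omega]=\diag(\omega,1)$ if $\sin\gamma=0$, and $[\omega]=\diag(1,\omega)$
if $\cos\gamma=0$. For $j\in\Z$ and a fixed $\epsilon>0$ we set
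\[
 W_j=\big[(1+(2^jr)^{-1/2})^{-1}\big],\qquad
 W=\big[(1+r^{-1/2-\epsilon})^{-1}\big].
\]
\end{itemize}

The main theorem is the following. In \cite{DYZ} it is stated under the
additional assumption $\sin\gamma\cos\gamma=0$.

\begin{theorem}[Time decay]\label{th:disp}
Let $\sigma\in(0,1]$ and $\gamma\in[0,2\pi)$. For all $f\in L^2(X)^2$,
$j\in\Z$ and $t\in\R$,
\begin{align}
 \|e^{it\D}\varphi_j(|\D|)P_\perp f\|_{L^\infty}
 &\le C2^{2j}(1+2^j|t|)^{-\frac12}
 \|\tilde\varphi_j(|\D|)P_\perp f\|_{L^1},\label{est:perp}\\
 \|W_je^{it\D}\varphi_j(|\D|)P_0f\|_{L^\infty}
 &\le C2^{2j}(1+2^j|t|)^{-\frac12}
 \|\tilde\varphi_j(|\D|)P_0f\|_{L^1},\label{est:0}
\end{align}
and, for $2\le q<4$,
\begin{equation}\label{est:q}
 \|e^{it\D}\varphi_j(|\D|)P_0f\|_{L^q}
 \le C2^{2j(1-\frac2q)}(1+2^j|t|)^{-\frac12(1-\frac2q)}
 \|\tilde\varphi_j(|\D|)P_0f\|_{L^{q'}}.
\end{equation}
The constant depends only on $\sigma,\varphi,\tilde\varphi$ and, in
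\eqref{est:q}, on $q$.
\end{theorem}

\begin{remark}\label{rem:weight}
Our $W_j$ contains the scale invariant weight that appears in the proofs of
\cite{DYZ}. The statement there has $(1+2^jr^{-1/2})^{-1}$ instead, and its
constant is chosen after $j$. That weight is at most $\max\{1,2^{-3j/2}\}$
times ours, so that version follows from \eqref{est:0}, uniformly for $j\ge0$.
It cannot hold uniformly as $j\to-\infty$. Indeed, after rescaling to unit
frequency that weight becomes $(1+2^{3j/2}r^{-1/2})^{-1}$, which increases
to $1$, while $\varphi(|\D|)P_0f$ is in general unbounded by \eqref{eq:Vabs}
below.
\end{remark}

As in \cite{DYZ}, let $H$ be the Friedrichs extension of $\D_\sigma^2$, and
define $\dot{\mathbf H}^s$ and $\mathbf H^s$ by the norms $\|H^{s/2}f\|_{L^2}$
and $\|(1+H^{s/2})f\|_{L^2}$. We abbreviate $L^p(\R;L^q(X))$ to $L^pL^q$, and
in the next three statements
\[
 2\le p,q\le\infty,\qquad s=s(p,q)=1-\frac1p-\frac2q .
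\]

\begin{theorem}[Regular component]\label{th:reg}
If $\frac2p+\frac1q\le\frac12$ and $(p,q)\ne(4,\infty),(\infty,\infty)$, then
\begin{equation}\label{str:perp}
 \|e^{it\D}P_\perp f\|_{L^pL^q}\le C\|f\|_{\dot{\mathbf H}^s}.
\end{equation}
\end{theorem}

The range printed in \cite[Theorem 1.2]{DYZ} also contains the two excluded
pairs. We show in Section \ref{sec:sharp} that \eqref{str:perp} is false for
both.

\begin{theorem}[Singular component]\label{th:sing}
Let $\frac1p+\frac1q<\frac12$ or $(p,q)=(\infty,2)$. If $q<4$, then
\begin{equation}\label{str:0}
 \|e^{it\D}P_0f\|_{L^pL^q}\le C\|P_0f\|_{\dot{\mathbf H}^s}.
\end{equation}
If $4\le q<\infty$ and $\vartheta>1-\frac4q$, then
\begin{equation}\label{str:W}
 \|W^\vartheta e^{it\D}P_0f\|_{L^pL^q}\le C\|P_0f\|_{\mathbf H^s}.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
If $\frac2p+\frac1q\le\frac12$ and $q<4$, then
$\|e^{it\D}f\|_{L^pL^q}\le C\|f\|_{\dot{\mathbf H}^s}$. This estimate fails
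whenever $q\ge4$.
\end{corollary}

\subsection{Relation to earlier work}

The hard part of Theorem \ref{th:disp} is \eqref{est:perp}, which involves
infinitely many modes. The proofs of such estimates that we know follow the
approach of Cheeger and Taylor \cite{CT}: the angular series is resummed into a
geometric and a diffractive term, and the two are estimated separately. This is
done for the sine propagator in \cite{BFM,FZZ} and for the spectral measure in
\cite{Zh,GYZZ,GWXZ}. In \cite{DYZ} it is done for the Schr\"odinger and heat
kernels, and the half-wave flow is then reached through a subordination formula
and Bernstein inequalities.

These arguments treat scalar operators, whereas the Dirac kernel also has
off-diagonal entries; see \eqref{eq:K}. Those entries are missing from
\cite[Proposition 3.2]{DYZ}, which identifies $e^{-it\D}P_\perp$ with
$e^{-it\sqrt H}P_\perp$. The two agree only on positive energies. Mixed entries
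are taken into account in the recent work \cite{CDYZ2} on the massive
Aharonov--Bohm model. The analogue of \eqref{est:perp} obtained there has on its
right hand side the separate $L^1$ norms of the positive and negative energy
parts.

Our observation is that no cancellation between modes is needed. If
$J_\nu(r\rho)J_\nu(s\rho)$ is integrated against the Macdonald function
$K_0(z\rho)$ with $\re z>0$, the result depends on $\nu$ only through a power
$w^\nu$ with $|w|<1$. Mixed products behave in the same way, with $K_1$ in
place of $K_0$. An algebraic identity, \eqref{eq:key}, bounds the resulting
geometric series for all four entries at once. Two elementary superpositions
then lead from $K_0$ and $K_1$ to the localized propagator.

Several ingredients are classical. The $K_0$ integral is
\cite[6.522.3]{GR}. For real $z$ it gives the modes of the Euclidean Green
function of the four dimensional string spacetime, where the geometric series
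is well known \cite{Sm,FTTW}. Formula \eqref{eq:descent} is Hadamard's descent
along the string. Expanding a cutoff in exponentials with complex time is a
standard device for spectral multipliers \cite{DOS}. The diagonalization by
Hankel transforms is that of \cite{CDYZ1,DYZ}. For $k=0$ we use the method of
images; the related trigonometric form of $J_{-1/2}$ appears in
\cite[Section 5.2]{DYZ}. Lemma \ref{lem:sum} is a pointwise form of Bourgain's
summation argument \cite{Bo}; compare also \cite{BM}. What we believe to be new
is the absolute bound of Proposition \ref{prop:key}, together with its proof.

The plan is as follows. Section \ref{sec:prop} computes the propagator,
Section \ref{sec:disp} proves Theorem \ref{th:disp}, and Section
\ref{sec:stri} contains the Strichartz estimates. No result of \cite{DYZ} is
used.

\section{Self-adjointness and the Dirac propagator}\label{sec:prop}

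\subsection{The modes $k\ne0$}

For $\nu\ge0$ we have $|J_\nu|\le1$ on $(0,\infty)$, and
\begin{equation}\label{eq:rec}
 J_{\nu+1}'(x)+\frac{\nu+1}xJ_{\nu+1}(x)=J_\nu(x),\qquad
 -J_\nu'(x)+\frac\nu xJ_\nu(x)=J_{\nu+1}(x);
\end{equation}
see \cite[10.14.1, 10.6.2]{DLMF}. The Hankel transform
$\mathcal H_\nu h(\rho)=\int_0^\infty J_\nu(r\rho)h(r)\,r\,dr$ is a unitary
involution of $L^2(r\,dr)$. For $k\ge1$ put
\[
 \nu_k=\frac k\sigma-\frac12\ \ge\ k-\frac12,\qquad
 \mathbf J_k=\diag(J_{\nu_k+1},J_{\nu_k}).
\]

\begin{proposition}\label{prop:k}
For $k\ne0$ the operator $d_k$ is essentially self-adjoint, and $0$ is not an
eigenvalue of $\overline d_k$. The integral kernel of
$e^{it\overline d_k}\varphi(|\overline d_k|)$ with respect to $s\,ds$ is
\begin{equation}\label{eq:K}
 \mathbf K_k(t,r,s)=\int_0^\infty\mathbf J_k(r\rho)
 \begin{pmatrix}\cos t\rho&i\sin t\rho\\ i\sin t\rho&\cos t\rho\end{pmatrix}
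 \mathbf J_k(s\rho)\,\varphi(\rho)\,\rho\,d\rho
\end{equation}
for $k\ge1$, and $\mathbf K_{-k}=S\mathbf K_kS^{-1}$.
\end{proposition}

\begin{proof}
Since $ST=-TS$, we have $d_{-k}=Sd_kS^{-1}$. So let $k\ge1$ and $\nu=\nu_k$.
Then
\[
 d_k=\begin{pmatrix}0&-\partial_r+\frac\nu r\\
 \partial_r+\frac{\nu+1}r&0\end{pmatrix}.
\]
The solutions of $d_kh=\pm ih$ are spanned by $(I_{\nu+1},\mp iI_\nu)^T$ and
$(K_{\nu+1},\pm iK_\nu)^T$. The first grows exponentially. The second decays at
infinity but has size $r^{-\nu-1}$ at $0$. Hence no nonzero solution lies in
$L^2(r\,dr)^2$, and $d_k$ is essentially self-adjoint.

Let $U=\diag(\mathcal H_{\nu+1},\mathcal H_\nu)$. Integration by parts and
\eqref{eq:rec} give $Ud_kh=\rho\,TUh$ for test functions $h$. The self-adjoint
operator $U\rho\,TU$ therefore extends $d_k$, and so equals $\overline d_k$.
It is injective. Finally, $T^2=I$ gives $|\rho T|=\rho$ and
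$e^{it\rho T}=\cos t\rho+iT\sin t\rho$, which is \eqref{eq:K}.
\end{proof}

\subsection{The mode $k=0$}

For a scalar function $g$ on $\R$, define a radial spinor by
\begin{equation}\label{eq:V}
 Vg(r)=\frac{\big(g(r)+g(-r)\big)e_\gamma
 +i\big(g(r)-g(-r)\big)e_\gamma^\perp}{\sqrt{4\pi\sigma r}} .
\end{equation}
Then
\begin{equation}\label{eq:Vabs}
 |Vg(r)|^2=\frac{|g(r)|^2+|g(-r)|^2}{2\pi\sigma r},\qquad
 \|Vg\|_{L^q(X)}\simeq\big\||x|^{\frac1q-\frac12}g\big\|_{L^q(\R)}
 \quad(1\le q<\infty).
\end{equation}

\begin{proposition}\label{prop:0}
$V$ is unitary from $L^2(\R)$ onto the range of $P_0$, and it intertwines
$-i\partial_x$ with $d_0^\gamma$. In particular $d_0^\gamma$ is self-adjoint,
and for $\chi\in C_c^\infty(\R)$
\begin{equation}\label{eq:h}
 e^{it\D}\chi(\D)Vg=Vh,\qquad h(x)=\int_\R\check\chi(t+x-y)g(y)\,dy,
\end{equation}
where $\check\chi(x)=\frac1{2\pi}\int e^{ix\xi}\chi(\xi)\,d\xi$ is a Schwartz
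function.
\end{proposition}

\begin{proof}
$V$ is isometric by \eqref{eq:Vabs}, and it is onto because the even and odd
parts of $g$ are arbitrary. We have $Vg\in Y^\gamma$ exactly when $g$ is in
$H^1$ on both half-lines and $g(0+)=g(0-)$, that is, when $g\in H^1(\R)$. For
such $g$, the relations $d_0=r^{-1/2}S\partial_r\,r^{1/2}$,
$Se_\gamma=e_\gamma^\perp$ and $Se_\gamma^\perp=-e_\gamma$ give
$d_0Vg=V(-ig')$.
\end{proof}

\section{Frequency localized dispersive estimates}\label{sec:disp}

The dilations $f(r,\theta)\mapsto f(\lambda r,\theta)$ preserve the domain of
$\D$, commute with $P_0$, and conjugate $\D$ to $\lambda\D$. It is therefore
enough to prove Theorem \ref{th:disp} for $j=0$. We shall often use the
inequality $\bra{x+y}\le\sqrt2\,\bra x\bra y$.

\subsection{The estimate for $k\ne0$}

The proof of \eqref{est:perp} rests on one inequality.

\begin{proposition}\label{prop:key}
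Let $(\nu_k)_{k\ge1}$ be any real sequence with $\nu_k\ge k-1$. For
$a,b\in\{0,1\}$, $r,s>0$ and $\re z>0$,
\[
 \sum_{k\ge1}\Big|\int_0^\infty e^{-z\rho}
 J_{\nu_k+a}(r\rho)J_{\nu_k+b}(s\rho)\,d\rho\Big|
 \le\frac{2\sqrt2}{\sqrt{|z|\re z}} .
\]
\end{proposition}

\begin{proof}[Proof of \eqref{est:perp}]
By Fourier inversion,
$\rho e^\rho\varphi(\rho)=\int\psi(\tau)e^{i\tau\rho}d\tau$ for a Schwartz
function $\psi$. Hence
\[
 e^{\pm it\rho}\varphi(\rho)\rho
 =\int_\R\psi(\tau)\,e^{-(1-i(\tau\pm t))\rho}\,d\tau .
\]
Insert this in \eqref{eq:K}, and apply Proposition \ref{prop:key} to each entry
with $z=1-i(\tau\pm t)$. We obtain
\begin{equation}\label{eq:abs}
 \sup_{r,s>0}\ \sum_{k\ne0}|\mathbf K_k(t,r,s)|
 \lesssim\sum_\pm\int_\R|\psi(\tau)|\bra{\tau\pm t}^{-1/2}d\tau
 \lesssim\bra t^{-1/2}.
\end{equation}
The modes of $F\in L^1\cap L^2$ satisfy
$|F_k(s)|\le\frac1{2\pi\sigma}\int|F(s,\theta)|\,d\theta$, so \eqref{eq:abs}
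yields
\begin{equation}\label{eq:op}
 \|e^{it\D}\varphi(|\D|)P_\perp F\|_{L^\infty}
 \le C_\varphi\,\sigma^{-1}\bra t^{-1/2}\|F\|_{L^1}.
\end{equation}
Now take $F=\tilde\varphi(|\D|)P_\perp f$. If this is not in $L^1$, there is
nothing to prove.
\end{proof}

It remains to prove Proposition \ref{prop:key}. Besides \eqref{eq:rec}, we need
$K_0'=-K_1$, $K_{\pm1/2}(x)=\sqrt{\pi/(2x)}\,e^{-x}$, and the following three
integrals \cite[10.32.10, 10.22.67]{DLMF}, \cite[6.611.4]{GR}. In them
$z,\rho,\tau>0$, $\lambda\in\R$, $\nu\ge0$ and $0<w<1$:
\begin{gather}
 K_\lambda(z\rho)=\frac12\Big(\frac z{2\rho}\Big)^\lambda
 \int_0^\infty e^{-\tau\rho^2-\frac{z^2}{4\tau}}\,
 \frac{d\tau}{\tau^{\lambda+1}},\label{eq:Kint}\\
 \int_0^\infty e^{-\tau\rho^2}J_\nu(r\rho)J_\nu(s\rho)\,\rho\,d\rho
 =\frac1{2\tau}\,e^{-\frac{r^2+s^2}{4\tau}}I_\nu\Big(\frac{rs}{2\tau}\Big),
 \label{eq:Weber}\\
 \int_0^\infty e^{-\frac x2(w+w^{-1})}I_\nu(x)\,dx
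 =\frac{2w^\nu}{w^{-1}-w}.\label{eq:Lap}
\end{gather}

Fix $r,s>0$. For $\re z>0$, the number $(z^2+r^2+s^2)/(rs)$ is real only when
$z$ is real, and then it exceeds $2$. The map $w\mapsto w+w^{-1}$ is conformal
from the punctured unit disc onto $\C\setminus[-2,2]$. So there is a unique
holomorphic function $w=w(z)$ with
\begin{equation}\label{eq:w}
 rs\,(w+w^{-1})=z^2+r^2+s^2,\qquad 0<|w|<1 .
\end{equation}
We let $w^\nu$ be the holomorphic power that is positive for $z>0$, so that
$|w^\nu|=|w|^\nu$.

\begin{lemma}\label{lem:G}
For $\nu\ge0$, $a,b\in\{0,1\}$ and $\re z>0$, the integral
\[
 G_\nu^{ab}(z)=\int_0^\infty K_{|a-b|}(z\rho)\,
 J_{\nu+a}(r\rho)J_{\nu+b}(s\rho)\,\rho\,d\rho
\]
satisfies
\[
 |G^{ab}_\nu(z)|\le\frac{(1-|w|^2)\,|w|^\nu}{|z|\re z}.
\]
\end{lemma}

\begin{proof}
Put
\[
 u=\frac{r-sw}z,\qquad v=\frac{s-rw}z,\qquad N=z+ru+sv .
\]
By \eqref{eq:w} we have $uv=w$ and $zN=rs(w^{-1}-w)$. We claim that
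\begin{equation}\label{eq:G}
 G_\nu^{ab}(z)=\frac{u^av^b\,w^\nu}{zN}
\end{equation}
and
\begin{equation}\label{eq:key}
 (1-|w|^2)\re N=(1+|u|^2)(1+|v|^2)\re z .
\end{equation}
The lemma follows, since $|N|\ge\re N$ and
$|u|^a|v|^b\le(1+|u|^2)(1+|v|^2)$.

\smallskip\noindent\emph{Proof of \eqref{eq:G}.}
Both sides are holomorphic, because $|K_m(z\rho)|\le K_m(\rho\re z)$ and
$\rho K_m(\rho)$ is integrable for $m=0,1$. So we may take $z>0$. Use
\eqref{eq:Kint} and \eqref{eq:Weber}, substitute $x=rs/(2\tau)$, and apply
\eqref{eq:Lap}:
\[
 G^{00}_\nu=\frac14\int_0^\infty e^{-\frac{z^2+r^2+s^2}{4\tau}}
 I_\nu\Big(\frac{rs}{2\tau}\Big)\frac{d\tau}{\tau^2}
 =\frac{w^\nu}{rs(w^{-1}-w)}=\frac{w^\nu}{zN}.
\]
This also settles $G^{11}_\nu=G^{00}_{\nu+1}$, as $uv=w$. Next, \eqref{eq:rec}
gives Lommel's identity
\[
 \partial_\rho\big(\rho J_{\nu+1}(r\rho)J_\nu(s\rho)\big)
 =\rho\big(rJ_\nu(r\rho)J_\nu(s\rho)-sJ_{\nu+1}(r\rho)J_{\nu+1}(s\rho)\big).
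\]
Multiply by $K_0(z\rho)$ and integrate by parts. The boundary terms vanish, and
\[
 zG^{10}_\nu=rG_\nu^{00}-sG_\nu^{11}=(r-sw)\frac{w^\nu}{zN}.
\]
This is \eqref{eq:G} for $(a,b)=(1,0)$. Exchanging $r$ and $s$ gives the case
$(0,1)$.

\smallskip\noindent\emph{Proof of \eqref{eq:key}.}
We have $r=zu+suv=u(N-ru)$. Multiply by $\bar u$ and take real parts, then do
the same with $s=v(N-sv)$:
\[
 r\re u=\frac{|u|^2}{1+|u|^2}\re N,\qquad
 s\re v=\frac{|v|^2}{1+|v|^2}\re N .
\]
Therefore
\[
 \re z=\re N-r\re u-s\re v
 =\frac{1-|uv|^2}{(1+|u|^2)(1+|v|^2)}\re N .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Since $|w|^{\nu_k}\le|w|^{k-1}$, Lemma \ref{lem:G} and the geometric series
give
\begin{equation}\label{eq:geom}
 \sum_{k\ge1}|G^{ab}_{\nu_k}(z)|\le\frac{1+|w|}{|z|\re z}\le\frac2{|z|\re z}.
\end{equation}

Let $m=|a-b|$, and suppose first that $z>0$. Write \eqref{eq:Kint} at the point
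$\zeta=\sqrt{z^2+\xi^2}$, and integrate in $\xi$ using
$\int_0^\infty e^{-\xi^2/4\tau}d\xi=\sqrt{\pi\tau}$. This gives
\begin{equation}\label{eq:descent}
 \int_0^\infty K_m(\zeta\rho)\,\zeta^{-m}\,d\xi
 =\sqrt{\frac\pi{2\rho}}\;z^{\frac12-m}K_{m-\frac12}(z\rho)
 =\frac{\pi\,e^{-z\rho}}{2\rho z^m}.
\end{equation}
Substitute $\zeta=z+y$, multiply by
$\frac2\pi z^m\rho J_{\nu+a}(r\rho)J_{\nu+b}(s\rho)$, and integrate in $\rho$.
Fubini's theorem applies because $K_m>0$ and the Bessel factors are bounded.
We find
\begin{equation}\label{eq:LG}
 \int_0^\infty e^{-z\rho}J_{\nu+a}(r\rho)J_{\nu+b}(s\rho)\,d\rho
 =\frac2\pi\int_0^\infty G^{ab}_\nu(z+y)\,
 \frac{z^m(z+y)^{1-m}}{\sqrt{y(2z+y)}}\,dy .
\end{equation}
By Lemma \ref{lem:G}, the last integral converges locally uniformly for
$\re z>0$. So both sides are holomorphic there, and \eqref{eq:LG} holds in the
whole half-plane. In that half-plane $|z|\le|z+y|$ and $|2z+y|\ge2|z|$. Hence,
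by \eqref{eq:geom} at the point $z+y$, the sum to be estimated is at most
\[
 \frac4{\pi\sqrt{2|z|}}\int_0^\infty\frac{dy}{(\re z+y)\sqrt y}
 =\frac{2\sqrt2}{\sqrt{|z|\re z}} .\qedhere
\]
\end{proof}

\subsection{The estimates for $k=0$}

Let $\mu_\alpha(r)=\min\{1,r\}^\alpha$.

\begin{lemma}\label{lem:pt}
For $\chi\in C_c^\infty(\R)$, $0\le\alpha\le\frac12$ and $g\in L^2(\R)$,
\[
 \big|[\mu_\alpha]\,e^{it\D}\chi(\D)Vg(r)\big|
 \lesssim r^{-1/2}\mu_\alpha(r)
 \sum_\pm\int_\R\bra{t\pm r-y}^{-3}|g(y)|\,dy .
\]
\end{lemma}

\begin{proof}
The function $h$ in \eqref{eq:h} satisfies
$|h(x)|+|h'(x)|\lesssim\int\bra{t+x-y}^{-3}|g(y)|\,dy$. By \eqref{eq:V}, this
bounds the $e_\gamma$ component for all $r$, and the $e_\gamma^\perp$ component
for $r\ge1$. For $r\le1$ use
$|h(r)-h(-r)|\le2r\sup_{|x|\le1}|h'(x)|$ and $r\le\mu_\alpha(r)$, and note that
$\bra{t+x-y}\simeq\bra{t+r-y}$ for $|x|\le1$.
\end{proof}

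In the next two proofs we take $\chi(\xi)=\varphi(|\xi|)$ and write
$\tilde\varphi(|\D|)P_0f=Vg$. The spinor to be estimated is then
$e^{it\D}\chi(\D)Vg$.

\begin{proof}[Proof of \eqref{est:0}]
We have $(1+r^{-1/2})^{-1}\le\mu_{1/2}(r)\lesssim r^{1/2}\bra r^{-1/2}$ and
$\bra t\lesssim\bra r\bra y\bra{t\pm r-y}$. So Lemma \ref{lem:pt} bounds the
left side of \eqref{est:0} by
\[
 C\bra t^{-1/2}\big\|\bra y^{1/2}g\big\|_{L^1}.
\]
By \eqref{eq:Vabs}, $\|Vg\|_{L^1}\simeq\||y|^{1/2}g\|_{L^1}$, which we may
assume finite. Since $g\in L^2$, it follows that $g\in L^1$. The Fourier
transform of $g$ is supported in a fixed compact set, so
$\|g\|_{L^\infty}\le C_0\|g\|_{L^1}$. With $\delta=1/(4C_0)$, the interval
$|y|\le\delta$ therefore carries at most half of $\|g\|_{L^1}$. Hence
$\|g\|_{L^1}\le2\delta^{-1/2}\||y|^{1/2}g\|_{L^1}$, and so
$\|\bra y^{1/2}g\|_{L^1}\lesssim\|Vg\|_{L^1}$.
\end{proof}

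\begin{proof}[Proof of \eqref{est:q}]
Let $\beta=\frac12-\frac1q$. By \eqref{eq:Vabs} and \eqref{eq:h}, it suffices
to show that the kernel $|x|^{-\beta}\bra{t+x-y}^{-3}|y|^{-\beta}$ maps
$L^{q'}(\R)$ to $L^q(\R)$ with norm $O(\bra t^{-\beta})$. Since
$\bra t\lesssim\bra x\bra y\bra{t+x-y}$, this kernel is at most
\[
 C\bra t^{-\beta}\,\eta(x)\bra{t+x-y}^{-2}\eta(y),
 \qquad \eta(x)=\big(\bra x/|x|\big)^\beta .
\]
The hypothesis $q<4$ means $\beta q<1$, so $\eta\in L^q+L^\infty$. By the
inequalities of H\"older and Young, the three factors give bounded maps
\[
 L^{q'}\longrightarrow L^1+L^{q'}\longrightarrow L^q\cap L^\infty
 \longrightarrow L^q ,
\]
with norms independent of $t$.
\end{proof}

This completes the proof of Theorem \ref{th:disp}.

\section{Strichartz estimates}\label{sec:stri}

The domain of $H^{1/2}$ is the closure of $C_c^\infty(X)^2$ in the graph norm
of $\D_\sigma$. It is therefore contained in the domain of $\D$, and
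$\|\D f\|_{L^2}=\|H^{1/2}f\|_{L^2}$ on it. The Heinz inequality \cite{Ka} says
that a relation $\|Af\|\le\|Bf\|$ on $D(B)\subset D(A)$, between nonnegative
self-adjoint operators, passes to $A^s$ and $B^s$ for $0\le s\le1$. Thus
\begin{equation}\label{eq:Heinz}
 \||\D|^sf\|_{L^2}\le\|H^{s/2}f\|_{L^2},\qquad 0\le s\le1 .
\end{equation}
All the exponents $s$ in Theorems \ref{th:reg} and \ref{th:sing} lie in this
range. By density we may assume $f\in L^2$.

Choose $\varphi$ real with $\sum_j\varphi_j=1$ on $(0,\infty)$, and set
$f^j=\tilde\varphi_j(|\D|)f$. Since $\D$ is injective,
$f=\sum_j\varphi_j(|\D|)f^j$ in $L^2$. Moreover
$\sum_j2^{2js}\|f^j\|_{L^2}^2\lesssim\||\D|^sf\|_{L^2}^2$. The next lemma
replaces the square function inequalities.

\begin{lemma}\label{lem:sum}
Suppose that $\|u_j\|_{L^{p_i}L^{q_i}}\le2^{js_i}c_j$ for $j\in\Z$ and $i=0,1$,
where $2\le p_i,q_i\le\infty$ and $s_0<s_1$. If $(\frac1p,\frac1q,s)$ is the
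midpoint of the two triples $(\frac1{p_i},\frac1{q_i},s_i)$, then
\[
 \Big\|\sum_j|u_j|\Big\|_{L^pL^q}
 \le C_{s_1-s_0}\Big(\sum_j2^{2js}c_j^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $\delta=s_1-s$ and $M_i=(\sum_j2^{2j(s-s_i)}|u_j|^2)^{1/2}$. The triangle
inequality in $L^{p_i/2}L^{q_i/2}$ gives
$\|M_i\|^2_{L^{p_i}L^{q_i}}\le\sum_j2^{2js}c_j^2$. Pointwise,
\[
 \sum_j|u_j|\le\sum_j\min\{2^{-\delta j}M_0,\,2^{\delta j}M_1\}
 \le C_\delta\,(M_0M_1)^{1/2}.
\]
Conclude by H\"older's inequality.
\end{proof}

\subsection{Proof of Theorem \ref{th:reg}}

We start with the usual $TT^*$ argument; see \cite{KT}. Let
$\frac2p+\frac1q\le\frac12$ and $E(t)=e^{it\D}\varphi(|\D|)P_\perp$.
Interpolating \eqref{eq:op}, applied to $\varphi^2$, with the $L^2$ bound gives
\[
 \|E(t)E(\tau)^*\|_{L^{q'}\to L^q}
 \lesssim\bra{t-\tau}^{-(\frac12-\frac1q)}\le\bra{t-\tau}^{-2/p}.
\]
Convolution with $\bra t^{-2/p}$ maps $L^{p'}(\R)$ to $L^p(\R)$. This is the
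Hardy--Littlewood--Sobolev inequality if $p<\infty$, and it is trivial if
$p=\infty$. Hence $E$ maps $L^2$ to $L^pL^q$, and by scaling
\[
 \|e^{it\D}\varphi_j(|\D|)P_\perp f\|_{L^pL^q}
 \lesssim2^{js(p,q)}\|f^j\|_{L^2}.
\]
The points $(\frac1p,\frac1q)$ under consideration form a closed triangle. The
affine function $s$ takes the distinct values $1,\frac34,0$ at its vertices
$(0,0)$, $(\frac14,0)$, $(0,\frac12)$. So every other point of the triangle is
the midpoint of two points of the triangle with different values of $s$, and
Lemma \ref{lem:sum} gives \eqref{str:perp} there. The vertex $(0,\frac12)$ is
conservation of the $L^2$ norm. The other two vertices are the excluded pairs.
\qed

\subsection{Proof of Theorem \ref{th:sing}}

The case $(p,q)=(\infty,2)$ is again trivial. Suppose that
\begin{equation}\label{eq:cond}
 \frac1p+\frac1q<\frac12,\qquad q<\infty,\qquad
 0\le\alpha\le\frac12,\qquad \alpha>\frac12-\frac2q .
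\end{equation}
We claim that, for $\chi\in C_c^\infty(\R)$,
\begin{equation}\label{eq:loc}
 \|[\mu_\alpha]\,e^{it\D}\chi(\D)Vg\|_{L^pL^q}\lesssim\|g\|_{L^2}.
\end{equation}
By Lemma \ref{lem:pt} and the Cauchy--Schwarz inequality,
\[
 \big|[\mu_\alpha]\,e^{it\D}\chi(\D)Vg(r)\big|^2
 \lesssim\sum_\pm\int_\R\Phi_\pm(t-y,r)|g(y)|^2dy,\qquad
 \Phi_\pm(t,r)=\frac{\mu_\alpha(r)^2}{r\bra{t\pm r}^3}.
\]
By Minkowski's inequality, it suffices to check that
$\Phi_\pm\in L^{p/2}L^{q/2}$. Split at $r=1$, and use
$\bra t\lesssim\bra r\bra{t\pm r}$ for $r\ge1$:
\[
 \int_0^\infty\Phi_\pm^{q/2}\,r\,dr
 \lesssim\bra t^{-\frac{3q}2}\int_0^1r^{1-\frac q2+\alpha q}dr
 +\bra t^{1-\frac q2}\int_1^\infty\bra{t\pm r}^{-q-1}dr
 \lesssim\bra t^{1-\frac q2}.
\]
The first integral converges by the last condition in \eqref{eq:cond}. Thus
$\|\Phi_\pm(t)\|_{L^{q/2}}\lesssim\bra t^{\frac2q-1}$, which lies in
$L^{p/2}(\R)$ by the first condition. This proves \eqref{eq:loc}. After
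rescaling,
\begin{equation}\label{eq:locj}
 \|[\mu_\alpha(2^jr)]\,e^{it\D}\varphi_j(|\D|)P_0f\|_{L^pL^q}
 \lesssim2^{js(p,q)}\|P_0f^j\|_{L^2}.
\end{equation}

The conditions \eqref{eq:cond} survive a small change of $q$, and such a change
alters $s$. If $q<4$, we take $\alpha=0$, and \eqref{str:0} follows from
\eqref{eq:locj} and Lemma \ref{lem:sum}.

If $4\le q<\infty$ and $\vartheta>1-\frac4q$, we take
$\alpha=\frac12\min\{\vartheta,1\}$. Then \eqref{eq:cond} holds, and
\[
 (1+r^{-1/2-\epsilon})^{-\vartheta}\le\mu_\alpha(r)\le\mu_\alpha(2^jr),
 \qquad j\ge0 .
\]
So \eqref{eq:locj} bounds $u_j=W^\vartheta e^{it\D}\varphi_j(|\D|)P_0f$ for
$j\ge1$. The remaining frequencies form a single term
$u_0=W^\vartheta e^{it\D}\chi(\D)P_0f$, with
$\chi(\xi)=1-\sum_{j\ge1}\varphi_j(|\xi|)\in C_c^\infty(\R)$. By
\eqref{eq:loc}, its norm is at most $C\|P_0f\|_{L^2}$. Lemma \ref{lem:sum},
with $u_j=0$ for $j<0$, now gives \eqref{str:W}. \qed

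\subsection{The full flow and the excluded exponents}\label{sec:sharp}

\begin{proof}[Proof of Corollary \ref{cor}]
The exponents satisfy the hypotheses of both \eqref{str:perp} and
\eqref{str:0}, and $P_0$ commutes with $H$. Adding the two estimates gives the
first assertion. For the second, take a nonzero
$g\in C_c^\infty(\R\setminus\{0\})$. Then $f=Vg\in C_c^\infty(X)^2$ and
$e^{it\D}f=V(g(t+\cdot))$. On the open set of times where $g(t)\ne0$, this
spinor has size $r^{-1/2}$ at the tip, by \eqref{eq:Vabs}. At those times it is
not in $L^q(X)$ for any $q\ge4$.
\end{proof}

\begin{proposition}
Estimate \eqref{str:perp} fails for $(p,q)=(4,\infty)$ and for
$(p,q)=(\infty,\infty)$.
\end{proposition}

\begin{proof}
Suppose it holds for one of these pairs, so that $s=1-\frac1p>\frac12$.
Identify a closed disc $B\subset X$ of radius $2$, far from the tip, with
$\{|x|\le2\}\subset\R^2$. On $B$ let $R=\diag(e^{i\theta/2},e^{-i\theta/2})$.
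Then
\[
 R^{-1}\D_\sigma R=\D_{\rm flat}
 =\begin{pmatrix}0&-\partial_1+i\partial_2\\
 \partial_1+i\partial_2&0\end{pmatrix}.
\]
Let $F$ be a smooth spinor supported in $\{|x|<1\}$, and put $f=RF$. By finite
speed of propagation in the plane, $e^{it\D}f=Re^{it\D_{\rm flat}}F$ for
$|t|\le1$. Interpolation between $s=0$ and $s=1$ gives
$\|f\|_{\mathbf H^s}\lesssim\|F\|_{H^s(\R^2)}$. Writing $P_0f=Vg$ and using
\eqref{eq:Heinz}, we have on $B$
\[
 |e^{it\D}P_0f|\lesssim\|g\|_{L^\infty}\lesssim\|g\|_{H^s(\R)}
 \lesssim\|f\|_{\mathbf H^s}.
\]
Together with \eqref{str:perp}, this gives
$\|e^{it\D_{\rm flat}}F\|_{L^p([-1,1];L^\infty)}\lesssim\|F\|_{H^s}$.

Apply this bound to $F(\lambda x)$, where $F\in C_c^\infty(\R^2)^2$ is now
arbitrary, and let $\lambda\to\infty$. We get
$\|e^{it\D_{\rm flat}}F\|_{L^p(\R;L^\infty)}\lesssim\|F\|_{\dot H^s}$, and by
density this holds for all $F\in H^s$. The spinor
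$F=(\phi,|\nabla|^{-1}(\partial_1+i\partial_2)\phi)^T$ evolves as
$e^{it|\nabla|}F$. Hence
\[
 \|e^{it|\nabla|}\phi\|_{L^p(\R;L^\infty(\R^2))}
 \lesssim\|\phi\|_{\dot H^{1-1/p}(\R^2)} .
\]
For $p=4$ this inequality was disproved by Fang and Wang \cite{FW}. For
$p=\infty$ it is false because $H^1(\R^2)\not\subset L^\infty(\R^2)$.
\end{proof}

\end{document}
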